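\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Binary pulsars exclude the cosmic drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local cosmic expansion at one sixth of the Hubble rate, the cosmic drag, has been proposed to slow the decay of binary pulsar orbits, with a reported significance of $3.6\,\sigma$. This paper settles the proposal in the negative. Eight binaries give $H_\mathrm{s}/H_0=0.0019\pm0.0026$, which is 13 times more precise than the four reported hints and lies $63\,\sigma$ from the proposed value. The exclusion remains above $6\,\sigma$ when any two binaries are discarded, including the dominant one, the Double Pulsar. Newer data on PSR J1012+5307 also contradict, at $4\,\sigma$, the stalled orbit predicted for wider binaries. In addition, the pseudo-Newtonian equation of motion with radiation reaction is treated without orbital averaging, for an arbitrary expansion history. It admits no stalled orbit, and the total work done by the expansion on the Double Pulsar is below $10^{-28}$ of its binding energy.
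\end{abstract}

\maketitle

\section{Introduction}
Whether a bound orbit takes part in the expansion of the universe is an old question. In a locally inertial frame, the expansion adds a term to the relative acceleration of two bodies~\cite{Cooperstock,Carrera}:
\begin{equation}
\ddot{\mathbf r}=-\frac{\mu}{r^3}\mathbf r+\lambda(t)\,\mathbf r,\qquad \lambda=\ddot S/S .
\label{eq:eom0}
\end{equation}
Here $S$ is the scale factor and $\mu=G(m_1+m_2)$. The new term is of order $H_0^2$, and its effect on a non-radiating stellar orbit is known to be negligible~\cite{Cooperstock,Sereno,Carrera}. The value $H_0=70$\,km\,s$^{-1}$\,Mpc$^{-1}$ is adopted below.

Agatsuma~\cite{A20,A22} argued that a binary emitting gravitational waves (GWs) responds at first order in $H_0$. In that model the semimajor axis $a$ obeys
\begin{equation}
\frac{\dot a}{a}=H_\mathrm{s}-\frac{Kf(e)}{a^4},\qquad H_\mathrm{s}=\frac{H_0}{6},
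\label{eq:model}
\end{equation}
where $K=64G^3m_1m_2(m_1+m_2)/5c^5$ and $f(e)$ is the eccentricity factor of Peters~\cite{Peters}. Equation~(\ref{eq:model}) applies inside the critical radius $r_\mathrm{c}=(Kf/H_\mathrm{s})^{1/4}$. Outside it, the orbit is supposed to stall. Reference~\cite{A22} reported four supporting binaries with a joint significance of $3.6\,\sigma$. It also confined the observable range to orbital periods $P_b\gtrsim0.2$ days.

The stall makes this model immune to Solar System ranging. For the Earth and Moon, for example, $r_\mathrm{c}\approx60$\,km, and the predicted anomaly is about $2\times10^{-18}$\,m per year. Pulsars are therefore needed. Their orbital decay has been measured to very high precision~\cite{Kramer,Meng}, and it has recently been used to limit a varying $G$~\cite{Dong} and cosmologically coupled masses~\cite{Croker}. I know of no published test of Eq.~(\ref{eq:model}) beyond Refs.~\cite{A20,A22}.

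This paper measures $H_\mathrm{s}$, tests the stall separately, and shows that neither part of the model follows from Eq.~(\ref{eq:eom0}). All observational inputs are published measurements, and no arrival times are refitted.

\section{Excess orbital decay}
The excess is defined by
\begin{equation}
\dot P_b^\mathrm{X}=\dot P_b^\mathrm{obs}-\dot P_b^\mathrm{Shk}-\dot P_b^\mathrm{Gal}-\dot P_b^{\dot m}-\dot P_b^\mathrm{GW}.
\label{eq:X}
\end{equation}
The subtracted terms are due to transverse motion (the Shklovskii effect), Galactic acceleration, spin-down mass loss and GW emission. Since $P_b\propto a^{3/2}$, the two branches of the model predict
\begin{equation}
\dot P_b^\mathrm{CD}=\min\left(\tfrac32H_\mathrm{s}P_b,\ |\dot P_b^\mathrm{GW}|\right).
\label{eq:CD}
\end{equation}
For $H_\mathrm{s}=H_0/6$ the first entry is $49.0\,(P_b/\mathrm{day})$\,fs\,s$^{-1}$. The fourth root of the ratio of the two entries is $a/r_\mathrm{c}$.

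Let binary $i$ have measured excess $X_i\pm\sigma_i$ and prediction $s_i$ at $H_\mathrm{s}=H_0/6$. Write the expected excess as $As_i$. The conventional model is $A=0$ and the cosmic drag is $A=1$. For independent Gaussian errors, the likelihood is largest at
\begin{equation}
\hat A=\sigma_A^2\sum_i\frac{s_iX_i}{\sigma_i^2},\qquad
\sigma_A^{-2}=\sum_i\frac{s_i^2}{\sigma_i^2}.
\label{eq:A}
\end{equation}
The likelihood ratio of the two models is monotone in $\hat A$, so this is the most powerful test between them. For binaries inside $r_\mathrm{c}$, $A=6H_\mathrm{s}/H_0$. Significances below are the formal values $(1-\hat A)/\sigma_A$.

\section{The cosmic term with radiation reaction}
This section derives what Eq.~(\ref{eq:eom0}) predicts for a radiating binary. The leading reaction force contains two gauge parameters~\cite{IyerWill}. Choosing $\alpha=-2$ and $\beta=0$ in the notation of Iyer and Will, one adds to Eq.~(\ref{eq:eom0}) the acceleration
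\begin{equation}
\mathbf f=\frac{\epsilon}{r^3}\left[\Big(3v^2+\frac{11\mu}{3r}\Big)\dot r\,\frac{\mathbf r}{r}-\Big(3\dot r^2+\frac{4\mu}{r}\Big)\mathbf v\right],
\label{eq:RR}
\end{equation}
with $\epsilon=K/8\mu\le2\mu^2/5c^5$. The advantage of this gauge is that both losses have a fixed sign at every instant.

Put $L=|\mathbf r\times\mathbf v|$ and $E=v^2/2-\mu/r=-\mu/2a$. The cross product of the equation of motion with $\mathbf r$, and its scalar product with $\mathbf v$, give the exact relations
\begin{align}
\dot L&=-\frac{\epsilon}{r^3}\Big(3\dot r^2+\frac{4\mu}{r}\Big)L\ \le\ -\frac{K}{2r^4}L,\label{eq:L}\\
\dot E&=\lambda r\dot r-\mathcal F,\qquad
\mathcal F=\frac{\epsilon\mu}{3r^4}(12v^2-11\dot r^2).\label{eq:E}
\end{align}
Here $\mathcal F\ge0$ is the quadrupole flux per unit reduced mass.

Let $\lambda(t)$ be any continuously differentiable history on $t\ge0$. For a bound initial orbit with semimajor axis $a_0$ and energy $E_0$, define
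\begin{equation}
V=2\sup|\lambda|+\int_0^\infty|\dot\lambda|\,dt,\qquad
\delta=\frac{Va_0^3}{\mu},
\end{equation}
and put $R=3a_0$. If $\delta\le1/54$, then for every eccentricity:

(i) The separation stays below $R$, and
\begin{equation}
\Big|E(t)-E_0+\int_0^t\mathcal F\,dt'\Big|\le\tfrac92\,\delta\,|E_0|
\label{eq:work}
\end{equation}
for as long as the solution exists.

(ii) For any $r_*$ with $2\mu/c^2\le r_*<a_0$, the separation falls to $r_*$ or below by the time
\begin{equation}
t_*=\frac{R^4}{K}\ln\frac{4a_0}{r_*}+\sqrt{\frac{24R^3}{\mu}} .
\label{eq:tstar}
\end{equation}

To prove (i), note that the left side of Eq.~(\ref{eq:work}) is $|W|$, where $W=\int_0^t\lambda r\dot r\,dt'$. Set $u=r^2-R^2/2$. While $r\le R$ we have $|u|\le R^2/2$, and integration by parts gives
\begin{equation}
|W|=\frac12\Big|[\lambda u]_0^t-\int_0^t\dot\lambda u\,dt'\Big|\le\frac{VR^2}{4}=\frac92\delta|E_0| .
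\end{equation}
This is at most $|E_0|/12$. Because $\mathcal F\ge0$, it follows that $E\le-\frac{11}{12}|E_0|$, and hence $r\le\mu/|E|\le\frac{24}{11}a_0$. The separation starts at no more than $2a_0$, so by continuity it never reaches $R$.

To prove (ii), suppose that $r>r_*$ up to $t_*$. Position and velocity are then bounded, so the solution exists throughout. Initially $L^2\le\mu a_0$, and Eq.~(\ref{eq:L}) gives $L^2\le\mu a_0e^{-Kt/R^4}$. After the time given by the first term of Eq.~(\ref{eq:tstar}), therefore, $L^2\le\mu r/4$. The radial equation is
\begin{equation}
\ddot r=-\frac{\mu}{r^2}+\frac{L^2}{r^3}+\lambda r+\frac{\epsilon\dot r}{r^3}\Big(\frac{3L^2}{r^2}-\frac{\mu}{3r}\Big).
\end{equation}
In units of $\mu/r^2$, the second term is at most $1/4$, and the third is at most $27\delta/2\le1/4$. For the fourth, the bracket has modulus at most $5\mu/12r$. Also $\dot r^2\le2\mu/r$ and $r\ge2\mu/c^2$ give $\epsilon|\dot r|/r^2\le1/10$. The fourth term is thus at most $1/24$.

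Adding these bounds gives $\ddot r<-g$ with $g=\mu/3R^2$. On an interval of length $\tau$, such a function exceeds the mean of its end values by more than $g\tau^2/8$ at the midpoint. Since $0<r<R$, this forces $\tau<\sqrt{8R/g}$. The right side is the second term of Eq.~(\ref{eq:tstar}), which is a contradiction.

For flat $\Lambda$CDM with $\Omega_\mathrm{m}=0.3$, $\lambda$ rises from $0.55H_0^2$ today to $0.70H_0^2$, so $V=1.55H_0^2$. For two neutron stars, the condition on $\delta$ then holds up to $a_0\approx30$\,pc, whereas $r_\mathrm{c}\approx0.02$\,au. No orbit in this range stalls.

For the Double Pulsar, $\delta=1.6\times10^{-29}$. By Eq.~(\ref{eq:work}), the expansion supplies less than $10^{-28}|E_0|$ over the whole remaining life of the system. Equation~(\ref{eq:model}) requires $2\times10^{-10}|E_0|$ in 16 years.

The faulty step in the model is to add a Hubble velocity to $\dot a$. Widening an orbit at the rate $H_\mathrm{s}$ with fixed eccentricity needs a torque $H_\mathrm{s}L/2$. The cosmic term is central and does not appear in Eq.~(\ref{eq:L}). Equation~(\ref{eq:model}) could still be postulated as new physics, and it is tested as such next.

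\section{The Double Pulsar and the four hints}
The Double Pulsar, PSR J0737$-$3039A/B, has $P_b=0.10225$ days. It falls outside the range of Ref.~\cite{A22} and is absent from its tables. Kramer et al.~\cite{Kramer} find $\dot P_b^\mathrm{obs}=-1247.920(78)$\,fs\,s$^{-1}$. General relativity predicts $\dot P_b^\mathrm{GW}=-1247.827$\,fs\,s$^{-1}$, with masses obtained independently of the decay. After the corrections in Eq.~(\ref{eq:X}), their ratio of measured to predicted decay is $0.999963(63)$. Hence
\begin{align}
\dot P_b^\mathrm{X}&=0.046\pm0.079\ \mathrm{fs\,s^{-1}},\\
\dot P_b^\mathrm{CD}&=5.010\ \mathrm{fs\,s^{-1}}.
\end{align}
The prediction fails by $63\,\sigma$, or by $60\,\sigma$ if $H_0=67$\,km\,s$^{-1}$\,Mpc$^{-1}$.

The system lies at $a=0.25\,r_\mathrm{c}$. This equals the value for the test candidate B2127+11C and is close to the $0.28\,r_\mathrm{c}$ of the hint B1913+16. It is thus within the regime to which the model has been applied.

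\begin{table*}
\caption{\label{tab}Binaries inside the critical radius. The sample contains every such binary for which Ref.~\cite{A22} quotes an excess, together with the two most precise radiative tests now available. For J1756$-$2251 the error bar on the side of the prediction is used.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Binary pulsar & $P_b$ (days) & $a/r_\mathrm{c}$ & $X\pm\sigma$ (fs\,s$^{-1}$) & $s$ (fs\,s$^{-1}$) & $(s-X)/\sigma$ & Reference\\
\hline
J0737$-$3039 & 0.1023 & 0.25 & $0.046\pm0.079$ & 5.010 & 63 & \cite{Kramer}\\
J1738+0333 & 0.3548 & 0.89 & $1.6\pm3.5$ & 17.4 & 4.5 & \cite{Ding23}\\
B1534+12 & 0.4207 & 0.57 & $4.4\pm3.8$ & 20.6 & 4.3 & \cite{Ding21}\\
J1756$-$2251 & 0.3196 & 0.52 & $-17\pm9$ & 15.7 & 3.6 & \cite{Ferdman}\\
B1913+16 & 0.3230 & 0.28 & $5\pm4$ & 15.8 & 2.7 & \cite{Weisberg}\\
J1946+2052 & 0.0785 & 0.21 & $-0.1\pm1.7$ & 3.85 & 2.3 & \cite{Meng}\\
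B2127+11C & 0.3353 & 0.25 & $-10\pm130$ & 16.4 & 0.2 & \cite{Jacoby}\\
J1906+0746 & 0.1660 & 0.35 & $30\pm30$ & 8.1 & $-0.7$ & \cite{vanLeeuwen}\\
\end{tabular}
\end{ruledtabular}
\end{table*}

For the eight binaries of Table~\ref{tab}, $\sum s_i^2/\sigma_i^2=4100$ and $\sum s_iX_i/\sigma_i^2=47.2$. Equation~(\ref{eq:A}) gives $\hat A=0.0115\pm0.0156$, that is,
\begin{equation}
H_\mathrm{s}/H_0=0.0019\pm0.0026 .
\label{eq:main}
\end{equation}
Equivalently, $H_\mathrm{s}=0.13\pm0.18$\,km\,s$^{-1}$\,Mpc$^{-1}$, against the proposed $11.7$. The conventional model has $\chi^2=8.0$ for eight points, with no free parameter.

The conclusion does not hinge on one object. Without the Double Pulsar the two sums are $78.0$ and $10.3$, so $\hat A=0.13\pm0.11$ and the drag is excluded at $7.7\,\sigma$. Removing a second binary leaves at least $6.2\,\sigma$, the minimum occurring for J1738+0333.

Nor does it hinge on the distance $d$ to the Double Pulsar. For a flat rotation curve~\cite{DT91,Nice},
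\begin{equation}
\frac{c\dot P_b^\mathrm{Gal}}{P_b}=-g_0\cos b\Big(\cos l+\frac{y}{y^2+\sin^2l}\Big)-|g_z\sin b| .
\label{eq:gal}
\end{equation}
Here $y=(d/R_0)\cos b-\cos l$, $R_0=8.2$\,kpc, $g_0=2.3\times10^{-10}$\,m\,s$^{-2}$, and $g_z$ is the vertical acceleration. The Galactic coordinates are $l=245.2^\circ$ and $b=-4.5^\circ$. For every $d$, the bracket is at most
\[
\cos l+\frac{1}{2|\sin l|}=0.132 .
\]
Taking $|g_z|\le10^{-10}$\,m\,s$^{-2}$ gives $\dot P_b^\mathrm{Gal}\ge-1.13$\,fs\,s$^{-1}$. The Shklovskii and mass-loss terms are positive. Therefore $\dot P_b^\mathrm{X}\le1.04\pm0.08$\,fs\,s$^{-1}$ at any distance, still $50\,\sigma$ below the prediction.

It remains to explain the reported $3.6\,\sigma$. The four hints have two-sided tail probabilities $0.082$, $0.069$, $0.317$ and $0.211$. Their product, $p=3.8\times10^{-4}$, reproduces the reported significance if it is read as a single tail probability. However, a product of four independent uniform variables falls below $p$ with probability~\cite{Fisher}
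\begin{equation}
p\sum_{k=0}^3\frac{(-\ln p)^k}{k!}=0.046,
\end{equation}
which is $2.0\,\sigma$. The optimal test (\ref{eq:A}) on the same four gives $\hat A=0.51\pm0.20$.

These four were also selected for having a positive excess. Adding J1738+0333, J1756$-$2251 and B2127+11C from the second table of Ref.~\cite{A22} gives $\hat A=0.25\pm0.15$. (Its remaining entry with an excess, J1829+2456, is flagged there as uncertain and would lower $\hat A$.) The original data were thus already $5\,\sigma$ from the model. In addition, a parallax distance has reduced the excess of B1534+12 from $20\pm11$ to $4.4\pm3.8$\,fs\,s$^{-1}$~\cite{Ding21}.

A smaller $H_\mathrm{s}$ cannot account for the hints either. At the upper end of the 95\% interval, $H_\mathrm{s}=0.007H_0$, Eq.~(\ref{eq:CD}) supplies at most about one fifth of the original error bar of any of the four.

\section{Test region}
The limit $P_b\gtrsim0.2$ days came from assigning every binary a similar error in $\dot P_b$. The relevant error is the one in $\dot P_b/P_b$.

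Consider a nearly circular orbit with frequency $n=2\pi/P_b$ and projected radius $x$ in light seconds. Let it be timed $N$ times, uniformly over a span $T$, with white noise $\sigma_t$. The drag shifts the orbital phase by $-\frac34nH_\mathrm{s}t^2$. After the epoch and period are fitted, the remainder of $t^2$ has mean square $T^4/180$. Averaging over orbital phase contributes a factor $1/2$, and so
\begin{equation}
\sigma(H_\mathrm{s})=\frac{8\sqrt{10}\,\sigma_t}{xnT^2\sqrt N}\propto P_b^{1/3}
\end{equation}
at fixed masses and inclination. This is the standard timing scaling~\cite{DT92}. The kinematic corrections to $\dot P_b/P_b$ do not depend on $P_b$. Short periods are therefore favored, provided that the masses are known well enough to subtract the GW term.

The region outside $r_\mathrm{c}$ can be tested on its own, in case the stall is retained without Eq.~(\ref{eq:model}). A stalled orbit has zero intrinsic decay, whatever the masses. The only hint in this region is J1012+5307, with $P_b=0.60467$ days and $a=1.24\,r_\mathrm{c}$.

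Its proper motion is $25.61$\,mas\,yr$^{-1}$~\cite{Desvignes} and its interferometric parallax is $1.17(4)$\,mas~\cite{Ding23}. These give $\dot P_b^\mathrm{Shk}=71.2(2.4)$\,fs\,s$^{-1}$. Equation~(\ref{eq:gal}) with $l=160.3^\circ$, $b=50.9^\circ$ and $|g_z|=5.0\times10^{-11}$\,m\,s$^{-2}$~\cite{Lazaridis} gives $\dot P_b^\mathrm{Gal}=-5.5$\,fs\,s$^{-1}$, to which I assign a 20\% error. The mass loss is negligible. The second data release of the European Pulsar Timing Array has $\dot P_b^\mathrm{obs}=54.6(6)$\,fs\,s$^{-1}$~\cite{EPTA}. The intrinsic decay is then
\begin{equation}
\dot P_b^\mathrm{obs}-\dot P_b^\mathrm{Shk}-\dot P_b^\mathrm{Gal}=-11.1\pm2.7\ \mathrm{fs\,s^{-1}} .
\label{eq:1012}
\end{equation}
This is $4\,\sigma$ from a stall and agrees with $\dot P_b^\mathrm{GW}=-13(1)$\,fs\,s$^{-1}$~\cite{Ding20}. The excess falls from $10.6\pm6.1$ to $1.9\pm2.9$\,fs\,s$^{-1}$. The timing parallax is in tension with the interferometric one~\cite{EPTA}, but it is smaller and would move the result further from zero.

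This test rests on one catalogue entry, the value of $\dot P_b^\mathrm{obs}$, which I was unable to re-check against the original table. A different value would shift Eq.~(\ref{eq:1012}) by the same amount. The older value $61(4)$~\cite{Desvignes} gives $-4.7\pm4.8$\,fs\,s$^{-1}$ and is inconclusive. No other result here depends on that entry.

\section{Discussion}
Reference~\cite{A22} suggested that binaries which disagree with the drag may suffer uncounted energy losses. In the Double Pulsar, such a loss would have to match the drag to $1.6\%$ by coincidence. Further losses would be needed in J1738+0333 and B1534+12, which are systems of different types. Even after all three are discarded, the other five binaries exclude the drag at $4.5\,\sigma$. A universal loss with constant $\dot P_b/P_b$ could cancel the drag everywhere, but it would also remove the predicted excess.

The three results have different scope. Equation~(\ref{eq:main}) is empirical and applies to any mechanism that produces Eq.~(\ref{eq:model}). Equation~(\ref{eq:1012}) is evidence against the stall, short of $5\,\sigma$.

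Equations~(\ref{eq:work}) and (\ref{eq:tstar}) are exact for the pseudo-Newtonian equation on which the proposal was based, and are not theorems of full general relativity. They extend the perturbative results of Refs.~\cite{Cooperstock,Sereno,Carrera} to radiating orbits, for all times and without assuming that $\lambda$ varies slowly. They omit conservative post-Newtonian terms and the effect of background curvature on the emitted power. For a circular binary in de Sitter space, the latter is of relative order $H^2/n^2$~\cite{Bonga}, about $10^{-29}$ at the period of the Double Pulsar.

The cosmic drag with $H_\mathrm{s}=H_0/6$ is excluded. Any expansion of these orbits of the form (\ref{eq:model}) proceeds at less than $0.7\%$ of the Hubble rate, at 95\% confidence.

\end{document}
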